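\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\htsp}{\ensuremath{\mathsf{HetTSP}}\xspace}
\newcommand{\hvrp}{\ensuremath{\mathsf{HetCVRP}}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rad}{\mathrm{Rad}}

\title{Vehicle Routing with Non-Uniform Speeds:\\ A $(3+\eps)$-Approximation for Every Symmetric Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Heterogeneous TSP}, vehicles of different speeds leave a common depot, jointly visit all points of a metric space, and return as early as possible. G{\o}rtz, Molinaro, Nagarajan and Ravi gave the first constant-factor approximations for this problem and for its capacitated version. Li recently obtained ratio $6$ without capacities, $7.965$ for split deliveries and $9.743$ for unsplit deliveries. We give deterministic algorithms with ratio $3+\eps$ without capacities and $4.82$ for both capacitated versions. These ratios hold for the makespan and, more generally, for any monotone symmetric norm of the completion times.

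The main step is a version of Christofides' algorithm whose output meets the $\frac32$ guarantee, up to $\eps$, outside every ball around the depot simultaneously. A simple rule based on Clarke--Wright savings then cuts this tour into pieces that can be packed greedily into the vehicles.
\end{abstract}

\section{Introduction}

A fleet of $k$ vehicles is stationed at a depot $r$ in a metric space $(V,d)$, and each vehicle has its own speed. In the \emph{Heterogeneous TSP} (\htsp) each vehicle makes a tour from the depot, the tours must cover $V$, and the time at which the last vehicle returns, the \emph{makespan}, is to be minimized. In the \emph{Heterogeneous Capacitated Vehicle Routing Problem} (\hvrp) the vertices also have demands, and the vehicles have a common capacity and may reload at the depot.

Both problems were introduced by G{\o}rtz, Molinaro, Nagarajan and Ravi~\cite{GMNR}, whose main theorem is that they have constant-factor approximations. The constants in the journal version are $90+\eps$ and $450+\eps$ (see~\cite{Li}). Li~\cite{Li} reduced them to $6$ for \htsp, $7.965$ for \hvrp with split deliveries, and $9.743$ for \hvrp with unsplit deliveries. For equal speeds and no capacities, ratio $\frac52$ has been known since 1978~\cite{FHK}. We come within $\frac12+\eps$ of that ratio for arbitrary speeds, and for a much wider class of objectives.

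\subsection{Previous Techniques}

\paragraph{Tour splitting.} Frederickson, Hecht and Kim~\cite{FHK} cut a Christofides tour into $k$ segments and connect each to the depot. With different speeds, the total length of the tour is no longer enough information. Slow vehicles cannot get far from the depot, so the part of the tour outside each ball around the depot must be charged to the fast vehicles alone.

\paragraph{Working level by level.} The known algorithms group the vertices by distance from the depot and connect each group separately. G{\o}rtz et al.\ build a \emph{Level-Prim} tree, decompose it, and assign the parts by a scheduling argument. Li computes a Christofides tour for each group. In both cases, treating the groups separately costs a constant factor before any vertex has been given to a vehicle.

\subsection{Results, Techniques and Outline}

\begin{theorem}\label{thm:main}
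For every fixed $\eps>0$ there are deterministic polynomial-time approximation algorithms with ratio $3+\eps$ for \htsp and ratio $c^*+\eps$ for \hvrp, where $c^*=(9+\sqrt{105})/4<4.812$. The \hvrp algorithm returns an unsplit solution, and its guarantee holds against the optimal split solution. The same ratios hold if the makespan is replaced by any monotone symmetric norm of the completion times, given by a value oracle.
\end{theorem}

The theorem follows from a stronger statement that mentions neither speeds nor norms.

\begin{theorem}\label{thm:list}
Let $c=3$ for \htsp and $c=c^*$ for \hvrp, and fix $\eps>0$. In polynomial time one can compute a list of (unsplit) solutions with the following property. For every solution, split or not, with route lengths $\ell_1\ge\dots\ge\ell_k$, the list contains a solution whose $j$th route has length at most $(c+\eps)\ell_j$ for all $j$.
\end{theorem}

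We keep the three-part plan of~\cite{GMNR}: a condition under which tours can be assigned to vehicles (Section~\ref{sec:assign}), a spanning structure that is cheap far from the depot (Section~\ref{sec:tour}), and a decomposition of that structure (Section~\ref{sec:decomp}).

A tour of length $B$ from the depot has at most $\max\{B-y,0\}$ of its length outside the ball of radius $y/2$. Our spanning structure is one tour through all vertices that meets the sum of these bounds within a factor of essentially $\frac32$, for all $y$ at once. To find it we need a spanning tree and a parity correction that obey many length budgets. A local search achieves this with an additive error proportional to the largest distance from the depot. That error is negligible where many vehicles are at work, but not in the region served only by the few longest routes. We show that this region can be separated from the rest at negligible cost, and we treat it with a theorem of Traub, Vygen and Zenklusen~\cite{TVZ}.

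The decomposition loses a factor of $2$, and the assignment loses nothing further. Capacities require only one more test in the decomposition (Section~\ref{sec:cvrp}).

\subsection{Related Work}

The closest works are~\cite{GMNR} and~\cite{Li}. Li's analysis already uses the tree and the matching of the Christofides--Serdyukov algorithm~\cite{Chr,Ser} separately, and profits from the distance that optimal routes travel to leave the depot. We bound parity corrections fractionally, as Wolsey~\cite{Wol} does. For several arbitrary metrics, Manthey and Ram~\cite{MR} note that the direct extension of Christofides' algorithm gives only a ratio of about $2$. Our metrics are truncations of a single one, and we use this throughout.

Cutting alternating cycles into short pieces is a standard device for problems with several budgets~\cite{GZ,CVZ}, as is the exponential potential function~\cite{PST}. Merging routes in order of decreasing savings is due to Clarke and Wright~\cite{CW}. Our bound for capacities refines the radial bound of Haimovich and Rinnooy Kan~\cite{HR}, and we pay it twice for unsplit deliveries, as in~\cite{AG}. Guessing a sorted vector at geometrically spaced coordinates is standard in norm minimization; see for example~\cite{CS}.

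\section{Model and Preliminaries}

Let $n=|V|$. Distinct vertices may be at distance zero. The vertices other than $r$ are \emph{clients}, and a \emph{tour} is a closed walk through $r$. The speeds are $\lambda_1\ge\dots\ge\lambda_k>0$, and vehicle $j$ completes a route of length $\ell$ at time $\ell/\lambda_j$. Edge sets are counted with multiplicity. We write $x^+=\max\{x,0\}$ and assume $\eps\le1/100$. The notation $O(\eps)$ hides absolute constants only.

The \emph{height} of a vertex and the \emph{savings} of an edge are
\[
h(v)=2d(r,v),\qquad s(uv)=d(r,u)+d(r,v)-d(u,v).
\]
The triangle inequality gives $0\le s(uv)\le\min\{h(u),h(v)\}$. For real $y$ define
\[
f_y(v)=\tfrac12\,(h(v)-y)^+,\qquad d_y(u,v)=\min\{d(u,v),\ f_y(u)+f_y(v)\}.
\]
Informally, $d_y$ is the distance when travel inside the ball of radius $y/2$ around $r$ is free. It is nonincreasing in $y$ and equals $d$ for $y\le0$.

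\begin{lemma}\label{lem:dy}
For every $y$:
\begin{enumerate}
\item[(a)] $d_y$ satisfies the triangle inequality;
\item[(b)] $d_y(u,v)=f_y(u)+f_y(v)-(s(uv)-y)^+$;
\item[(c)] every tour $O$ satisfies $d_y(O)\le(d(O)-y)^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $f_y\ge0$ and $f_y(u)\le d(u,v)+f_y(v)$.

For (b), put $s=s(uv)$. If $y\le s$, both heights are at least $y$, so $f_y(u)+f_y(v)=d(u,v)+s-y$. If $y>s$, then $f_y(u)+f_y(v)\le f_s(u)+f_s(v)=d(u,v)$.

Part (c) is trivial if $y\le0$ or if no vertex of $O$ has height above $y$. Otherwise let $u$ be the first such vertex. The part of $O$ from $r$ to $u$ has $d$-length at least $d(r,u)$ and $d_y$-length at most $f_y(u)=d(r,u)-y/2$. Another $y/2$ is saved after the last such vertex.
\end{proof}

For a vector $B=(B_1,\dots,B_k)$ of nonnegative \emph{budgets}, let
\[
F_B(y)=\sum_{j}(B_j-y)^+ .
\]
For $a\ge1$ and $y\ge0$ we have
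\begin{equation}\label{eq:scale}
aF_B(y)=F_{aB}(ay)\le F_{aB}(y).
\end{equation}
We call $B$ \emph{feasible} if $V$ can be covered by tours of lengths at most $B_1,\dots,B_k$.

A \emph{$T$-join} is an edge set whose odd-degree vertices are exactly $T$. We use two known theorems.

\begin{theorem}[Edmonds and Johnson~\cite{EJ}]\label{thm:EJ}
A minimum-cost $T$-join can be found in polynomial time. If $|T|$ is even and a nonnegative edge vector $x$ has weight at least $1$ on every cut that separates an odd number of vertices of $T$ from the rest, then $x$ dominates a convex combination of $T$-joins.
\end{theorem}

An \emph{interface} on $U\subseteq V$ is a triple $\Phi=(I,T,\mathcal C)$, where $T\subseteq I\subseteq U$, $I\neq\emptyset$, $|T|$ is even, and $\mathcal C$ is a partition of $I$. A \emph{$\Phi$-tour} is a multiset of edges on $U$ that is a $T$-join, connects every vertex of $U$ to $I$, and connects the vertices of each class of $\mathcal C$ to one another.

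\begin{theorem}[Traub, Vygen and Zenklusen~\cite{TVZ}]\label{thm:TVZ}
For every fixed $\eps>0$ and every fixed bound on $|I|$, a $\Phi$-tour of at most $\frac32+\eps$ times the minimum length can be found in deterministic polynomial time.
\end{theorem}

\section{Algorithm for \htsp}

We assume for now that a feasible vector $B_1\ge\dots\ge B_k$ is given. The end of Section~\ref{sec:decomp} explains how to guess it.

\subsection{Assignable Tours}\label{sec:assign}

\begin{definition}
A collection of tours is \emph{$C$-assignable}, for a budget vector $C$, if for every $t\ge0$ the tours longer than $t$ have total length at most $F_C(t)$.
\end{definition}

\begin{lemma}\label{lem:assign}
A $C$-assignable collection can be distributed among the vehicles in polynomial time so that vehicle $j$ receives total length at most $C_j$.
\end{lemma}
\begin{proof}
Take the tours in order of nonincreasing length, and give each to any vehicle that has room for it. Suppose that a tour of length $p>0$ fits nowhere. Then each vehicle $j$ already holds tours of total length at least $(C_j-p)^+$. So the tours of length at least $p$ have total length at least $F_C(p)+p$. Since $F_C$ is continuous, this contradicts assignability for $t$ slightly below $p$.
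\end{proof}

\subsection{One Tour for All Levels}\label{sec:tour}

\begin{theorem}\label{thm:tour}
Fix $\eps>0$. Given a feasible vector $B$, one can compute in polynomial time a tour $W$ that visits each client exactly once and satisfies
\[
d_y(W)\le\bigl(\tfrac32+O(\eps)\bigr)\,F_{(1+\eps)B}(y)\qquad\text{for all }y\ge0 .
\]
\end{theorem}

The proof uses the following lemma, which is proved in Appendix~\ref{app:budgets}. It is important that the error in the $i$th budget does not depend on the number of budgets.

\begin{lemma}\label{lem:budgets}
Let $r\in R\subseteq V$, and let all heights in $R$ be at most $H$, where $H>0$. Let $\mathcal F$ be either the family of spanning trees or the family of $T$-joins of the complete graph on $R$, where $T\subseteq R$ has even size. Let $z_1,\dots,z_m\ge0$ and $g_1,\dots,g_m$ be given, and suppose that some convex combination $x$ of members of $\mathcal F$ has $d_{z_i}(x)\le g_i$ for all $i$. Then, without knowing $x$, one can find in polynomial time a set $J\in\mathcal F$ with
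\[
d_{z_i}(J)\le(1+7\eps)\,g_i+14\,iH/\eps^2\qquad\text{for all }i .
\]
\end{lemma}

We now prove Theorem~\ref{thm:tour}. The case $B_1=0$ is trivial, so scale the metric to make $B_1=1$. All heights are then at most $1$, and only $y\in[0,1]$ matters. Write $F=F_B$ and $\widehat F=F_{(1+\eps)B}$. The term of the first vehicle shows that
\begin{equation}\label{eq:slack}
\widehat F(y)\ge F(y)+\eps\qquad(0\le y\le1).
\end{equation}
Set $K=\lceil\eps^{-5}\rceil$ and $\eta=\eps/(4K)$. By adding zero budgets we may assume $k>K$.

For the analysis, fix tours $O_j$ with $d(O_j)\le B_j$ that together visit each client exactly once. Call $O_1,\dots,O_K$ the \emph{long} tours; their total length is at most $K$. Call the others \emph{short}. Let $L$ consist of $r$ and the vertices of the short tours, and put $\phi(v)=d(v,L)$.

\paragraph{Step 1: separating a far zone.}
Consider the scales $\rho=2^{-i}\eps/(5K)$ for $i=1,\dots,\lceil24K/\eps\rceil$.

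\begin{claim}\label{cl:zone}
For one of these scales $\rho$ there is a set $Z\subseteq V$, a union of at most $K/\rho$ balls of equal radius, such that:
\begin{enumerate}
\item[(i)] $Z\cap L=\emptyset$;
\item[(ii)] $\phi(v)\le3\rho$ for every $v\notin Z$;
\item[(iii)] at most $\eps/(6\rho)$ edges of the long tours have exactly one end in $Z$.
\end{enumerate}
\end{claim}
\begin{proof}
For each scale $\rho$, let $N_\rho$ be a maximal subset of $\{v:\phi(v)>3\rho\}$ with pairwise distances above $\rho$. Its points lie on the long tours and are more than $\rho$ from $r$, so $|N_\rho|\le K/\rho$. Choose $\theta$ uniformly from $[\rho,2\rho]$ and let $Z_\rho=\{v:d(v,N_\rho)\le\theta\}$. Every $v\in Z_\rho$ has $\phi(v)>\rho$, which gives (i). Maximality gives (ii).

Let $\pi_\rho(e)$ be the probability that the edge $e=uv$ has exactly one end in $Z_\rho$. Then $\rho\,\pi_\rho(e)\le\min\{\rho,d(e)\}$. The scales $\rho\le d(e)$ therefore contribute at most $2d(e)$ to $\sum_\rho\rho\,\pi_\rho(e)$. If $\rho>d(e)$ and $\pi_\rho(e)>0$, then one end of $e$ has $\phi>\rho$ and one has $\phi\le3\rho$. Hence $\rho<\max\{\phi(u),\phi(v)\}<4\rho$, which holds for at most two scales. Thus $\sum_\rho\rho\,\pi_\rho(e)\le4d(e)$.

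The sum of these bounds over the edges of the long tours is at most $4K$. So some scale has $\rho\sum_e\pi_\rho(e)\le\eps/6$, and some $\theta$ gives (iii).
\end{proof}

We call $Z$ the \emph{far zone} and $R=V\setminus Z$ the \emph{near zone}. Let $O_Z$ consist of the edges of $O_1,\dots,O_k$ with at least one end in $Z$, and let $O_R$ consist of the others. By (i), all edges of $O_Z$ belong to long tours.

\paragraph{Step 2: covering the far zone.}
Cut the height axis into half-open intervals of length $\eta$. Since $|h(u)-h(v)|\le2d(u,v)$, averaging over shifts shows that for some shift at most $2K/\eta$ edges of the long tours have their ends in different intervals. These intervals partition $Z$ into \emph{bands}.

Let $X$ consist of the edges of $O_Z$ that are longer than $\eta$ or do not lie inside one band. Then $|X|\le\eps/(6\rho)+3K/\eta$, which is bounded in terms of $\eps$. Every tour contains $r\notin Z$, so the edges of $O_Z\setminus X$ partition each band into vertex-disjoint paths, some of which may be single vertices. The ends of these paths are ends of edges of $X$.

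The algorithm guesses $Z$, the bands, $X$, and the pair of ends of each path. The centers of $Z$ are bounded in number, and only $O(n)$ radii and $O(n)$ shifts give distinct outcomes. So there are polynomially many guesses. We analyze the correct one.

For each band, define an interface as follows. The set $I$ consists of the ends of its paths, $T$ consists of the ends of the paths that have an edge, and $\mathcal C$ has one class per path, containing its ends. The paths themselves form a $\Phi$-tour. Compute a $\Phi$-tour of each band under $d$ by Theorem~\ref{thm:TVZ}, and let $Y$ be the union of these and $X$.

\begin{claim}\label{cl:far}
In $Y$, every vertex of $Z$ has even degree and is connected to $R$. Moreover, $d_y(Y)\le(\frac32+\eps)\,d_{y-2\eta}(O_Z)$ for all $y$.
\end{claim}
\begin{proof}
The first statement holds for $O_Z$. Replacing the paths of a band by a $\Phi$-tour preserves all parities, keeps the two ends of each path connected, and connects every vertex to the end of a path. So it also holds for $Y$.

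For the second statement, $d_y(X)\le d_{y-2\eta}(X)$ by monotonicity. If all heights in a band are at most $y$, its $\Phi$-tour has $d_y$-length zero. Otherwise all its heights exceed $y-\eta$, so $f_{y-2\eta}>\eta/2$ on the band. The edges of its paths have length at most $\eta$, so $d_{y-2\eta}=d$ on these edges. The bound now follows from $d_y\le d$ and Theorem~\ref{thm:TVZ}.
\end{proof}

\paragraph{Step 3: covering the near zone.}
The next claim shows that $Y$ leaves enough room for a spanning tree and a parity correction inside $R$.

\begin{claim}\label{cl:near}
There is a $2$-edge-connected multigraph $O'$ on $R$ such that
\[
d_y(Y)+\tfrac32\,d_y(O')\le(\tfrac32+\eps)\,\widehat F(y)\qquad(0\le y\le1).
\]
\end{claim}
\begin{proof}
Start with $O_R$. For each edge of a long tour that joins $Z$ to a client $u\in R$, add an edge from $u$ to a nearest vertex of $L$. By Claim~\ref{cl:zone}, the new edges have total length at most $\eps/2$.

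The short tours form a $2$-edge-connected graph on $L$. If we cut the long tours at $r$ and delete $Z$, we obtain paths that cover $R\setminus L$. With the new edges, each of these paths starts and ends in $L$. So the resulting graph $O'$ is $2$-edge-connected.

Apply Lemma~\ref{lem:dy}(c) with $y-2\eta$ to the long tours and with $y$ to the short ones. This gives
\[
d_{y-2\eta}(O_Z)+d_y(O_R)\le F(y)+2K\eta=F(y)+\eps/2 .
\]
The claim follows from Claim~\ref{cl:far} and~\eqref{eq:slack}.
\end{proof}

Let $H$ be the largest height in $R$. It is small compared with the available length.

\begin{claim}\label{cl:H}
$H\le4\eps^4\,\widehat F(y)$ for $0\le y\le H$.
\end{claim}
\begin{proof}
Let $b=B_{K+1}$. Heights in $L$ are at most $b$, so $H\le b+6\rho$. If $12\rho\le\eps b$, then $H\le(1+\eps/2)b\le2b$, and the first $K$ vehicles give $\widehat F(y)\ge K\eps b/2$. Otherwise $H\le18\rho/\eps\le4/K$, while $\widehat F(y)\ge\eps$ by~\eqref{eq:slack}. In both cases $H\le4\widehat F(y)/(K\eps)$.
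\end{proof}

On $[0,1]$ the function $\widehat F$ is continuous and strictly decreasing, with values in $[\eps,2k]$. Choose \emph{test levels} $1=y_0>y_1>\dots>y_M=0$ so that $\widehat F$ grows by the factor $1+\eps$ from each to the next, except that the last factor may be smaller. Then $M=O(\eps^{-1}\log(k/\eps))$.

Let $z_1>\dots>z_m$ be the test levels below $H$. Since $\widehat F(z_i)\ge(1+\eps)^{i-2}\widehat F(z_1)$ and $i\le(1+\eps)^i/\eps$, Claim~\ref{cl:H} gives
\begin{equation}\label{eq:error}
iH/\eps^2\le4\eps^2\,i\,\widehat F(z_1)=O(\eps)\,\widehat F(z_i).
\end{equation}
The algorithm computes the budgets
\[
g_i=\tfrac23\Bigl((\tfrac32+\eps)\,\widehat F(z_i)-d_{z_i}(Y)\Bigr).
\]
Claim~\ref{cl:near} gives $d_{z_i}(O')\le g_i$, and clearly $g_i\le2\widehat F(z_i)$.

The graph $O'$ contains a spanning tree of $R$. So we may apply Lemma~\ref{lem:budgets} with the budgets $g_i$ to obtain a spanning tree $S$ of $R$. Let $T$ be the set of odd-degree vertices of $Y\cup S$. By Claim~\ref{cl:far}, $T\subseteq R$. Since $O'$ is $2$-edge-connected, Theorem~\ref{thm:EJ} applies to one half of its incidence vector. So we may apply Lemma~\ref{lem:budgets} again, with the budgets $g_i/2$, to obtain a $T$-join $J$. (If $H=0$, take any $S$ and $J$ in $R$.)

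\paragraph{Completing the proof of Theorem~\ref{thm:tour}.}
The multigraph $Y\cup S\cup J$ is connected, spanning and Eulerian. Shortcut an Euler walk to obtain $W$. By Lemma~\ref{lem:dy}(a), this increases no $d_y$-length. At a test level $z_i$, Lemma~\ref{lem:budgets} and~\eqref{eq:error} give
\[
d_{z_i}(W)\le d_{z_i}(Y)+\tfrac32(1+7\eps)g_i+O(\eps)\widehat F(z_i)\le\bigl(\tfrac32+O(\eps)\bigr)\widehat F(z_i).
\]
At a test level $y_i\ge H$, both $S$ and $J$ have length zero, and the same bound follows from Claim~\ref{cl:near}.

The algorithm tries all guesses. It discards a guess if a subroutine exceeds its time bound or the outcome is not a tour through all vertices. It returns the tour that minimizes $\max_i d_{y_i}(W)/\widehat F(y_i)$. For $y\in[y_i,y_{i-1}]$ we have $d_y(W)\le d_{y_i}(W)$ and $\widehat F(y_i)\le(1+\eps)\widehat F(y)$. So the bound extends from the test levels to all $y$. \qed

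\subsection{Decomposition Procedure}\label{sec:decomp}

Let $W=(r,v_1,\dots,v_{n-1},r)$ and let $c>1$. A \emph{piece} is a set $P$ of consecutive clients of $W$. Its \emph{cost} $p(P)$ is the length of the tour that goes from $r$ through $P$ in order and back to $r$. If two pieces $P,P'$ are joined by the edge $e$ of $W$, then
\[
p(P\cup P')=p(P)+p(P')-s(e).
\]
Since $s(e)\le\min\{p(P),p(P')\}$, the union costs at least as much as either part.

\medskip\noindent\textbf{Procedure.} Start with each client as its own piece. Scan the edges $v_iv_{i+1}$ in order of nonincreasing savings. If the current edge $e$ joins the pieces $P$ and $P'$, merge them if
\begin{equation}\label{eq:rule}
p(P\cup P')\le c\cdot s(e).
\end{equation}
Otherwise call $e$ a \emph{cut}. Output the tours of the final pieces.

\begin{lemma}\label{lem:decomp}
For every $y\ge0$, the final pieces of cost above $cy$ have total cost at most $\frac{c+1}{c-1}\,d_y(W)$.
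\end{lemma}
\begin{proof}
Stop the procedure when it has scanned exactly the edges of savings above $y$. Later merges create pieces of cost at most $cy$, so every final piece of cost above $cy$ is already present.

A client of height at most $y$ is incident to no scanned edge. It is therefore still a piece by itself, of cost at most $y$. Let $\mathcal P$ be the set of all other current pieces, and let $\mathcal E$ be the set of cuts made so far. Each cut in $\mathcal E$ lies between two pieces of $\mathcal P$, and each piece is adjacent to at most two cuts.

The edges at $r$ have savings zero, so Lemma~\ref{lem:dy}(b) gives
\[
d_y(W)=\sum_{v}(h(v)-y)^+-\sum_{e\in W}(s(e)-y)^+ .
\]
The cost of a piece is the sum of its heights minus the savings of its inner edges, and a piece has one more client than inner edges. Grouping the terms by piece yields
\begin{equation}\label{eq:identity}
d_y(W)=\sum_{P\in\mathcal P}(p(P)-y)-\sum_{e\in\mathcal E}(s(e)-y).
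\end{equation}

Call $P\in\mathcal P$ \emph{large} if $p(P)>cy$. Give each end of $P$ the allowance
\[
a(P)=\begin{cases}\dfrac{p(P)}{c+1}-\dfrac y2&\text{if $P$ is large,}\\[8pt]\dfrac{p(P)}2-\dfrac y2&\text{otherwise.}\end{cases}
\]
In both cases $a(P)\ge0$ and $a(P)\ge\frac{p(P)}{c+1}-\frac y2$. The quantity $p(P)-y-2a(P)$ equals $\frac{c-1}{c+1}p(P)$ for large pieces and zero for the others. So~\eqref{eq:identity} becomes
\begin{equation}\label{eq:account}
\frac{c-1}{c+1}\sum_{P\text{ large}}p(P)=d_y(W)+\sum_{e\in\mathcal E}(s(e)-y)-2\sum_{P\in\mathcal P}a(P).
\end{equation}

Let $e\in\mathcal E$ lie between $P,P'\in\mathcal P$. Rule~\eqref{eq:rule} failed when $e$ was scanned, and the costs of the adjacent pieces have not decreased since. Hence $p(P)+p(P')>(c+1)s(e)$, and therefore
\begin{equation}\label{eq:pay}
s(e)-y\le a(P)+a(P').
\end{equation}
Summing over $\mathcal E$ shows that the right side of~\eqref{eq:account} is at most $d_y(W)$.
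\end{proof}

\paragraph{Summary of the algorithm.}
We now prove Theorem~\ref{thm:list} for \htsp. Let $D$ be the largest height; we may assume $D>0$. Fix a solution with route lengths $\ell_1\ge\dots\ge\ell_k$. Then $\ell_1\ge D$. If $\ell_1>nD$, replace the solution by the better one in which the first vehicle makes a separate trip to each client. Next, move all routes shorter than $\eps D/k$ to the first vehicle. This increases $\ell_1$ by a factor of at most $1+\eps$, and afterwards all nonzero lengths lie in $[\eps D/k,\,2nD]$. Round them up to numbers of the form $D(1+\eps)^i$ with $i\in\mathbb Z$, and call the resulting vector $\bar\ell$.

Define $j_1=1$ and $j_{t+1}=\lceil(1+\eps)j_t\rceil$, and call the indices $j_t\le k$ \emph{marked}. The algorithm guesses $\bar\ell$ at the marked indices. A guess is a nonincreasing sequence of length $O(\eps^{-1}\log(2k))$ over $O(\eps^{-1}\log(nk/\eps))$ values, so there are polynomially many guesses.

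Let $B_j$ be the value of $\bar\ell$ at the last marked index that is at most $j$. Let $A_j$ be its value at the first marked index that is at least $j$, or zero if there is none. Then $A\le\bar\ell\le B$, and in particular $B$ is feasible. For $x\ge0$, suppose that $j_t$ is the last marked index with value above $x$. Then $j_t$ entries of $A$ exceed $x$, and at most $j_{t+1}-1\le(1+\eps)j_t$ entries of $B$ do. Integrating these counts over $x\ge y$ gives $F_B(y)\le(1+\eps)F_A(y)$.

Apply Theorem~\ref{thm:tour} to $B$. By~\eqref{eq:scale}, a known multiple $A'=(1+O(\eps))A$ satisfies
\begin{equation}\label{eq:final}
d_y(W)\le\tfrac32F_{A'}(y)\quad\text{and}\quad F_B(y)\le F_{A'}(y)\qquad(y\ge0).
\end{equation}
Decompose $W$ with $c=3$. By Lemma~\ref{lem:decomp}, the pieces of cost above $3y$ have total cost at most
\[
2d_y(W)\le3F_{A'}(y)=F_{3A'}(3y).
\]
So their tours are $3A'$-assignable, and Lemma~\ref{lem:assign} gives vehicle $j$ a route of length at most $3A'_j\le(3+O(\eps))\ell_j$. The list consists of the solutions from all guesses for which these steps succeed. Rescaling $\eps$ proves Theorem~\ref{thm:list} for \htsp.

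To deduce Theorem~\ref{thm:main}, return the best solution in the list. It suffices to show that some optimal solution gives longer routes to faster vehicles. Let $\ell\ge\ell'$ and $\lambda\ge\lambda'$. The pair $(\ell/\lambda,\ell'/\lambda')$ has no larger maximum and no larger sum than $(\ell'/\lambda,\ell/\lambda')$. It is therefore dominated by a convex combination of the two orderings of the latter pair. So sorting the routes by exchanges does not increase any monotone symmetric norm.

\section{Generalization for \hvrp}\label{sec:cvrp}

In \hvrp each client $v$ has a demand $q_v\in(0,Q]$. A route is a sequence of tours, each delivering at most $Q$ units. In the split version a demand may be shared among several tours, and in the unsplit version it may not. (In the split version, a demand above $Q$ can be replaced by $\lceil q_v/Q\rceil$ clients at the same location. The running time is then polynomial in the input size and the number of trips needed.)

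For a set $P$ of clients, let
\[
\Rad_y(P)=\frac1Q\sum_{v\in P}q_v\,(h(v)-y)^+,
\]
and write $\Rad_y$ when $P$ contains all clients.

\begin{lemma}\label{lem:rad}
If a split solution has route lengths at most $B_1,\dots,B_k$, then $\Rad_y\le F_B(y)$ for all $y\ge0$.
\end{lemma}
\begin{proof}
A tour of length $\ell$ delivers at most $Q$ units, all at height at most $\ell$. These deliveries contribute at most $(\ell-y)^+$ to $\Rad_y$. Over the tours of vehicle $j$, these terms sum to at most $(B_j-y)^+$.
\end{proof}

We change the decomposition in one way: two pieces are merged only if~\eqref{eq:rule} holds \emph{and} their total demand is at most $Q$. Every final piece can then be served by one tour.

\begin{lemma}\label{lem:decompQ}
For every $y\ge0$, the final pieces of cost above $cy$ have total cost at most
\[
\frac{c+1}{c-1}\,d_y(W)+\frac{2c}{c-1}\,\Rad_y .
\]
\end{lemma}
\begin{proof}
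We use the notation from the proof of Lemma~\ref{lem:decomp}. Identity~\eqref{eq:account} still holds, and so does~\eqref{eq:pay} for the cuts at which~\eqref{eq:rule} failed.

Consider any other cut $e\in\mathcal E$, lying between $P,P'\in\mathcal P$, and put $z=s(e)>y$. When $e$ was scanned, the two adjacent pieces had total demand above $Q$. Each of their clients was an end of $e$ or of an edge scanned earlier, and so has height at least $z$. Hence
\[
z-y\le\Rad_y(P)+\Rad_y(P').
\]
Next, every piece of $\mathcal P$ satisfies $a(P)\ge\frac{p(P)-y}{2(c+1)}$. For a large piece this is equivalent to $p(P)\ge cy$, and for the others it is immediate. Since $p(P),p(P')\ge z$, we get $a(P)+a(P')\ge\frac{z-y}{c+1}$. Together, the two bounds give
\[
z-y\le a(P)+a(P')+\frac c{c+1}\bigl(\Rad_y(P)+\Rad_y(P')\bigr).
\]
Summing over $\mathcal E$ bounds the right side of~\eqref{eq:account} by $d_y(W)+\frac{2c}{c+1}\Rad_y$.
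\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:list} for \hvrp]
Fix a split solution and guess $A$ and $B$ as before. The vector $B$ is feasible for \htsp, so we again obtain $W$ and $A'$ satisfying~\eqref{eq:final}. By Lemmas~\ref{lem:rad} and~\ref{lem:decompQ}, the pieces of cost above $cy$ have total cost at most
\[
\frac{\frac32(c+1)+2c}{c-1}\,F_{A'}(y).
\]
This is at most $cF_{A'}(y)=F_{cA'}(cy)$ when $2c^2-9c-3\ge0$, that is, when $c\ge c^*$. Take a rational $c\in[c^*,c^*+\eps]$ and apply Lemma~\ref{lem:assign}. Each vehicle serves its pieces by separate tours, so the solution is feasible and unsplit. The argument for norms is unchanged, because vehicles of equal capacity can exchange routes.
\end{proof}

\section{Open Problems}

We have not matched the ratio $\frac52$ of~\cite{FHK} for equal speeds, and doing so is the main open question. Going below $\frac52$ would need more than the inequalities $d_y(W)\le\frac32F_B(y)$. To see this, take $N$ clients of height $1$ at pairwise distance $1$, one budget $\frac25N+1$, and $N$ budgets $\frac25$. Every tour that visits each client once has $d_y(W)=N(1-y)^+\le\frac32F_B(y)$. Yet for $c<\frac52$ and large $N$, the vector $cB$ is not feasible.

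Our running time is polynomial, but its exponent grows very quickly with $1/\eps$ because of the guesses for the far zone. A faster proof of Theorem~\ref{thm:tour} would be useful.

\appendix

\section{Proof of Lemma~\ref{lem:budgets}}\label{app:budgets}

Write $c_i=d_{z_i}$ and $\Lambda=7H/\eps$. Every edge in $R$ has length at most $H$, so we may assume $0\le g_i\le n^2H$. We first show that the difference between two members of $\mathcal F$ splits into small moves.

\begin{claim}\label{cl:moves}
Let $J,J'\in\mathcal F$, and put $\sigma_i=c_i(J)+c_i(J')$. In polynomial time one can find at most $n^2$ sets $J_t\in\mathcal F$ and numbers $\Delta_{it}\ge c_i(J_t)-c_i(J)$ such that, for all $i$,
\[
|\Delta_{it}|\le\Lambda,\qquad\sum_t|\Delta_{it}|\le2\sigma_i,\qquad\sum_t\Delta_{it}\le c_i(J')-c_i(J)+\eps\sigma_i .
\]
\end{claim}
\begin{proof}
For spanning trees, the basis exchange property gives a bijection $\pi:J\setminus J'\to J'\setminus J$ such that each $J-e+\pi(e)$ is a spanning tree. It can be found by bipartite matching. Take these trees, with $\Delta_{it}$ the exact change in cost.

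For $T$-joins, decompose $J\triangle J'$ into edge-disjoint cycles. Keep each cycle of $d$-length below $H/\eps$ whole. Divide each other cycle into arcs of $d$-length between $H/\eps$ and $3H/\eps$, which can be done greedily. Select a vertex of least height in each arc, and cut the cycle at the selected vertices. Each resulting path lies within two arcs, so it has length at most $6H/\eps$. Close it by adding \emph{depot edges} from its two ends to $r$.

We now have a family of closed walks. Let $P_t$ be the part of the $t$th walk that comes from $J\triangle J'$, and let $D_t$ be its depot edges. Adding this walk to $J$ modulo $2$ gives a $T$-join $J_t$. The increase in $c_i$ is at most
\[
\Delta_{it}=c_i(P_t\setminus J)-c_i(P_t\cap J)+c_i(D_t),
\]
and $|\Delta_{it}|\le6H/\eps+H\le\Lambda$. The sets $P_t$ partition $J\triangle J'$. So it remains to prove $\sum_tc_i(D_t)\le\eps\sigma_i$.

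Let $v$ be the vertex selected in an arc $\Gamma$. Its two depot edges cost at most $\delta=(h(v)-z_i)^+\le H$ in total. Every vertex of $\Gamma$ has $f_{z_i}\ge\delta/2$, so each edge $e$ of $\Gamma$ has
\[
c_i(e)\ge\min\{d(e),\delta\}\ge d(e)\,\delta/H .
\]
Hence $c_i(\Gamma)\ge\delta/\eps$. Summing over the arcs completes the proof.
\end{proof}

We run a local search on the potential
\[
\Psi(J)=\sum_{i=1}^m\psi_i,\qquad\psi_i=2^{-i}e^{\xi_i},\qquad\xi_i=\frac\eps\Lambda\Bigl(c_i(J)-\frac{1+3\eps}{1-3\eps}\,g_i\Bigr).
\]
Start with any $J\in\mathcal F$. While $\Psi(J)>2$, compute a set $J'\in\mathcal F$ of minimum cost under $\sum_i\psi_ic_i$, apply Claim~\ref{cl:moves}, and replace $J$ by the set $J_t$ of least potential.

The existence of $x$ implies $\sum_i\psi_ic_i(J')\le\sum_i\psi_ig_i$. We also use the inequalities $e^u-1\le u+\eps|u|$ for $|u|\le\eps$, and $\xi e^\xi\ge e^\xi-1$ for all $\xi$. Together with the claim, they give
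\begin{align*}
\sum_t\bigl(\Psi(J_t)-\Psi(J)\bigr)
&\le\frac\eps\Lambda\sum_i\psi_i\sum_t\bigl(\Delta_{it}+\eps|\Delta_{it}|\bigr)\\
&\le\frac\eps\Lambda\sum_i\psi_i\bigl((1+3\eps)c_i(J')-(1-3\eps)c_i(J)\bigr)\\
&\le-(1-3\eps)\sum_i\psi_i\xi_i\\
&\le-(1-3\eps)(\Psi(J)-1)\ \le\ -\Psi(J)/3 .
\end{align*}
So each iteration multiplies $\Psi$ by at most $1-1/(3n^2)$. We always have $|\xi_i|\le n^2$. Therefore the search stops after $O(n^4)$ iterations, and it is enough to evaluate the exponentials to polynomially many bits.

When the search stops, $\psi_i\le2$, so $\xi_i\le(i+1)\ln2\le2i$. Hence
\[
c_i(J)\le\frac{1+3\eps}{1-3\eps}\,g_i+\frac{2i\Lambda}{\eps}\le(1+7\eps)\,g_i+\frac{14\,iH}{\eps^2},
\]
as required. \qed

\end{document}
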